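\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BQ}{\mathrm{B}_{\mathbb Q}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\ov}{\overline}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\title[Betti diagrams over a quadric in two variables]{The cone of Betti diagrams over a quadric in two variables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

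\begin{abstract}
Berkesch, Burke, Erman, and Gibbons found the extremal rays and the defining inequalities of the cone of Betti diagrams over $\kk[x,y]/\ideal{q}$, for $q$ a quadric. We give a short, elementary proof of their theorem over any field. The inequalities come from a dimension count on the first syzygy module, and the decomposition into pure diagrams comes from sorting two lists. The same argument gives the simplicial fan structure of the cone and applies to one-dimensional Cohen--Macaulay rings of minimal multiplicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Boij and S\"oderberg conjectured that Betti diagrams over a polynomial ring are positive combinations of diagrams of pure resolutions~\cite{BS08}, and this was established in~\cite{EFW11,ES09,BS12}. The first analogue for a singular ring is due to Berkesch, Burke, Erman, and Gibbons~\cite{BBEG12}, who determined the cone of Betti diagrams over a quadric hypersurface ring in two variables. The purpose of this paper is to prove their theorem by counting dimensions.

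Let $R$ be a standard graded algebra over a field $\kk$, with homogeneous maximal ideal $\mm$. All modules are graded and finitely generated. Write $\VV$ for the space of rational matrices $(v_{i,j})_{i\geq 0,\,j\in\ZZ}$ in which each column $i$ has finitely many nonzero entries. The \defi{Betti diagram} $\beta^R(M)\in\VV$ of a module $M$ has entries $\beta^R_{i,j}(M)=\dim_\kk\operatorname{Tor}^R_i(M,\kk)_j$, and $\BQ(R)$ is the cone of finite nonnegative rational combinations of Betti diagrams. A nonzero element $v$ of this cone spans an \defi{extremal ray} if, whenever $v$ is a sum of elements of the cone, all summands are multiples of $v$. A minimal free resolution is \defi{pure of type} $(d_0,d_1,\dots)$ if its $i$th term is $R(-d_i)^{\beta_i}$ for all $i$, where we put $d_i=\infty$ exactly when $\beta_i=0$.

Here is the main result of \cite{BBEG12}. Its companion, which describes the cone by inequalities, is Theorem~\ref{thm:cones} below.

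\begin{thm}[{\cite[Theorem~1.2]{BBEG12}}]\label{thm:rays}
Suppose that $R=\kk[x,y]/\ideal{q}$ for a nonzero quadratic form $q$. Then $\BQ(R)$ is generated by its extremal rays. A ray is extremal if and only if it contains the Betti diagram of a nonzero module of one of two kinds:
\begin{enumerate}
\item[(i)] a Cohen--Macaulay module whose resolution is pure of type $(d_0,d_1,\infty,\dots)$, where $d_1=\infty$ is allowed;
\item[(ii)] a module of finite length whose resolution is infinite and pure of type $(d_0,d_1,d_1+1,d_1+2,\dots)$, with $\beta_1=\beta_2$.
\end{enumerate}
Each of these types, with $d_0<d_1$, contributes exactly one ray.
\end{thm}

In \cite{BBEG12}, the condition $\beta_1=\beta_2$ is part of the definition of the pure diagrams, although it is not repeated in the statement of the theorem. It is needed: the finite length module $\kk\oplus R/\ideal{\ell}$, with $\ell$ a linear nonzerodivisor, has a pure resolution of type $(0,1,2,\dots)$ and is not extremal.

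The proof also gives the fan structure of \cite[Theorem~1.3]{BBEG12} for these rings, together with a bound on denominators. The partial order on types is given in Definition~\ref{def:degseq}.

\begin{thm}\label{thm:fan}
For $R$ as in Theorem~\ref{thm:rays}, the cones spanned by finite chains of extremal rays form a simplicial fan with support $\BQ(R)$. If $M$ has $\mu$ minimal generators, then $2\beta^R(M)$ is a sum of $2\mu$ Betti diagrams of cyclic modules lying on one such chain.
\end{thm}

The proof in \cite{BBEG12} has an algebraic half and a polyhedral half. The former uses the Hilbert--Burch theorem, Shamash's standard resolution, the classification of matrix factorizations of $q$ over an algebraic closure, and the Hilbert functions of truncated presentations. The latter builds a fan, cuts it down to finite dimensions, and matches eight kinds of boundary facets with inequalities. Gheorghita and Sam~\cite{GS16} treat the ring of three non-collinear points in the plane. They obtain the algebraic half by applying the classification of maximal Cohen--Macaulay modules to the first syzygy module, and they refer to \cite{BBEG12} for the polyhedral half. Ananthnarayan and Kumar~\cite[Theorem~4.3]{AK20} determine the extremal rays for all one-dimensional Cohen--Macaulay algebras of minimal multiplicity over an infinite field. We know their paper only through the statements quoted in \cite{AJK24,AJK26}, so we cannot say how far its proof overlaps with ours.

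We replace each half by one observation. If $M=G_0/N$ with $G_0$ free and $N\subseteq\mm G_0$, then the main family of inequalities says only that $\mm N\subseteq\mm^2G_0$; see~\eqref{eq:gamma}. To decompose a diagram, we list the degrees of its generators in increasing order, do the same for its suitably weighted relations, and pair the two lists term by term. Those inequalities say exactly that each relation is paired with a generator of smaller degree. No classification of modules and no polyhedral geometry is needed, and the fan is a consequence of the proof instead of an ingredient.

Several of the tools are borrowed. The pure diagrams, the modules realizing them, the inequalities, and the plan of proving three inclusions are those of \cite{BBEG12}. Reduction modulo a linear nonzerodivisor is standard, and it is applied to maximal Cohen--Macaulay modules in \cite[Corollary~3.5]{BBEG12}. Like \cite{GS16}, we work with the first syzygy module. Ford, Levinson, and Sam~\cite{FLS18} decompose equivariant Betti tables by matching generators with relations, and the sorted matching used here is the classical northwest corner rule for transportation problems.

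The whole proof of Theorem~\ref{thm:rays} is in \S\ref{sec:quadric}. In \S\ref{sec:minmult} we change its constants to recover the theorems of Gheorghita--Sam and Ananthnarayan--Kumar. Theorem~\ref{thm:fan} is deduced in \S\ref{sec:fan}. Numbered references to \cite{BBEG12} are to its arXiv version.

\section{Resolutions over quadric hypersurface rings in two variables}\label{sec:quadric}

Throughout this section $R=\kk[x,y]/\ideal{q}$, so that $\dim R_n=2$ for all $n\geq1$. Dimensions are taken over $\kk$.

\begin{defn}\label{def:degseq}
A \defi{tail} is one of the sequences
\[
j^-:=(j,j+1,j+2,\dots),\qquad j^+:=(j,\infty,\infty,\dots),\qquad \infty:=(\infty,\infty,\dots),
\]
where $j\in\ZZ$. Tails are totally ordered by $\cdots<j^-<j^+<(j+1)^-<\cdots<\infty$. A \defi{degree sequence} $d=(d_0;t)$ is an integer $d_0$ followed by a tail $t=(d_1,d_2,\dots)$ with $d_0<d_1$. We write $(d_0;t)\leq(d_0';t')$ when $d_0\leq d_0'$ and $t\leq t'$.
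\end{defn}

The \defi{pure diagram} $\pi_d\in\VV$ has the entry $1$ in position $(0,d_0)$. If the tail of $d$ is $j^+$, it also has the entry $1$ in position $(1,j)$. If the tail is $j^-$, it has the entry $2$ in position $(i,j+i-1)$ for each $i\geq1$. All other entries are zero. For $k\in\ZZ$ and $v\in\VV$, put
\[
\alpha_k(v):=v_{1,k}-v_{2,k+1}
\qquad\text{and}\qquad
\gamma_k(v):=\sum_{j\leq k}\bigl(2v_{0,j}-2v_{1,j+1}+v_{2,j+2}\bigr).
\]

\begin{thm}[{\cite[Theorem~2.4]{BBEG12}}]\label{thm:cones}
Let $D$ be the cone generated by the pure diagrams, and let $F$ be the cone of all $v\in\VV$ such that, for all $j,k\in\ZZ$,
\begin{enumerate}
\item[(a)] $v_{0,j}\geq0$ and $v_{2,j}\geq0$;
\item[(b)] $\alpha_k(v)\geq0$;
\item[(c)] $\gamma_k(v)\geq0$;
\item[(d)] $v_{i+1,j+1}=v_{i,j}$ for $i\geq2$.
\end{enumerate}
Then $D=\BQ(R)=F$.\footnote{The roles of the two indices in (a) are interchanged by a misprint in \cite{BBEG12}. Nonnegativity of the other columns follows from (a), (b), and (d).}
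\end{thm}

The next three lemmas show that $D\subseteq\BQ(R)\subseteq F\subseteq D$. The first two use reduction modulo a linear form, which we now recall.

At most two of $x$, $y$, $x+y$ divide $q$. Let $\ell$ be one that does not, so that $\ell$ is a nonzerodivisor on $R$, and write $\ov N:=N/\ell N$ for any module $N$. Then $\ov R\cong\kk[z]/\ideal{z^2}$, and the minimal free resolution of $\kk$ over $\ov R$ is
\begin{equation}\label{eq:k}
\ov R\xleftarrow{\ z\ }\ov R(-1)\xleftarrow{\ z\ }\ov R(-2)\xleftarrow{\ z\ }\cdots.
\end{equation}
If $N$ is a submodule of a free $R$-module, then $\ell$ is a nonzerodivisor on $N$, so $\operatorname{Tor}_i^R(N,\ov R)=0$ for $i>0$. Hence \emph{the minimal free resolution of $N$ over $R$ reduces modulo $\ell$ to that of $\ov N$ over $\ov R$.} Moreover $\dim\ov N_j=\dim N_j-\dim N_{j-1}$, and so
\begin{equation}\label{eq:sum}
\dim N_k=\sum_{j\leq k}\dim\ov N_j.
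\end{equation}

\begin{lemma}\label{lem:modules}
Every pure diagram is the Betti diagram of a cyclic module. Thus $D\subseteq\BQ(R)$.
\end{lemma}

\begin{proof}
After a twist, $d_0=0$. The modules $R$ and $R/\ideal{\ell^n}$ realize the tails $\infty$ and $n^+$ for $n\geq1$. Comparing dimensions gives $\ell R_j=R_{j+1}$ for $j\geq1$, so $\mm^n/\ell\mm^n\cong\kk(-n)^2$. By \eqref{eq:k}, the $i$th term of the minimal resolution of $\mm^n$ is $R(-n-i)^2$. Hence $R/\mm^n$ realizes the tail $n^-$.
\end{proof}

\begin{lemma}\label{lem:ineq}
Every Betti diagram satisfies {\upshape(a)--(d)}. Thus $\BQ(R)\subseteq F$.
\end{lemma}

\begin{proof}
Condition (a) is clear. Let $G_\bullet$ be the minimal free resolution of a module $M$, write $\beta_{i,j}=\beta^R_{i,j}(M)$, and let $N\subseteq\mm G_0$ be the image of $G_1$. Then $\ov G_1\gets\ov G_2\gets\cdots$ is the minimal resolution of $\ov N$ over $\ov R$. By minimality,
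\[
K:=\ker(\ov G_1\to\ov N)\ \subseteq\ \mm\ov G_1\ \cong\ \bigoplus_j\kk(-j-1)^{\beta_{1,j}}.
\]
So $\mm K=0$. As $K$ is minimally resolved by $\ov G_2\gets\ov G_3\gets\cdots$, it follows that $K\cong\bigoplus_j\kk(-j)^{\beta_{2,j}}$. The displayed inclusion now gives (b), and \eqref{eq:k} gives (d).

Since $\ov N=\ov G_1/K$, we have $\dim\ov N_j=\beta_{1,j}+\beta_{1,j-1}-\beta_{2,j}$. The module $N$ has $\beta_{1,k+2}$ minimal generators of degree $k+2$, so \eqref{eq:sum} yields
\[
\dim(\mm N)_{k+2}=\dim N_{k+2}-\beta_{1,k+2}=\sum_{j\leq k}\bigl(2\beta_{1,j+1}-\beta_{2,j+2}\bigr).
\]
On the other hand, $\mm N\subseteq\mm^2G_0$ and $\dim(\mm^2G_0)_{k+2}=\sum_{j\leq k}2\beta_{0,j}$. Subtracting, we obtain (c):
\begin{equation}\label{eq:gamma}
\gamma_k\bigl(\beta^R(M)\bigr)=\dim\bigl(\mm^2G_0/\mm N\bigr)_{k+2}\geq0.\qedhere
\end{equation}
\end{proof}

For the last inclusion, we assign to each tail $t$ a linear functional $w_t$ on $\VV$, its \defi{weight}:
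\[
w_{j^-}(v):=\tfrac12v_{2,j+1},\qquad
w_{j^+}(v):=\alpha_j(v),\qquad
w_\infty(v):=\sum_jv_{0,j}-\sum_{t\neq\infty}w_t(v).
\]
The weights of $v$ determine its columns $1$ and $2$. Directly from the definitions,
\begin{gather}
w_t(\pi_d)=1\text{ if $t$ is the tail of $d$,}\qquad w_t(\pi_d)=0\text{ otherwise,}\label{eq:dual}\\
\tfrac12\gamma_k(v)=\sum_{j\leq k}v_{0,j}\ -\sum_{t\leq(k+1)^+}w_t(v).\label{eq:count}
\end{gather}
In particular, $w_\infty(v)=\frac12\gamma_k(v)$ for $k\gg0$.

\begin{lemma}\label{lem:sort}
Every $v\in F$ is a nonnegative combination of pure diagrams whose degree sequences form a chain. Thus $F\subseteq D$.
\end{lemma}

\begin{proof}
The numbers $v_{0,j}$ and $w_t(v)$ are nonnegative by (a)--(c). Almost all are zero, so after scaling $v$ we may assume that they are integers. By the definition of $w_\infty$, the two families have the same sum $n$. Form the sorted lists
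\[
g_1\leq g_2\leq\dots\leq g_n\qquad\text{and}\qquad t_1\leq t_2\leq\dots\leq t_n,
\]
in which the integer $j$ occurs $v_{0,j}$ times and the tail $t$ occurs $w_t(v)$ times.

Each pair $(g_s;t_s)$ is a degree sequence. This is clear if $t_s=\infty$. If $t_s=(k+1)^\pm$, then \eqref{eq:count} and (c) give
\[
s\ \leq\sum_{t\leq(k+1)^+}w_t(v)\ \leq\ \sum_{j\leq k}v_{0,j},
\]
so $g_s\leq k$, as required. These degree sequences form a chain because both lists are sorted. Finally,
\begin{equation}\label{eq:decomp}
v=\sum_{s=1}^n\pi_{(g_s;t_s)}.
\end{equation}
Indeed, the two sides agree in column $0$. They have the same weights by \eqref{eq:dual}, so they agree in columns $1$ and $2$. Both satisfy (d), so they agree everywhere.
\end{proof}

This proves Theorem~\ref{thm:cones}.

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Since $\BQ(R)=D$, every extremal ray contains some $\pi_d$. Conversely, suppose that $\pi_d=\sum c_{d'}\pi_{d'}$ with all $c_{d'}>0$. Column $0$ shows that each $d'$ has the same initial entry as $d$, and \eqref{eq:dual} shows that it has the same tail. So the $\pi_d$ span distinct extremal rays. The modules that realize them in Lemma~\ref{lem:modules} are of kind (i) or (ii).

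It remains to check that any module $M$ of kind (i) or (ii), with type $d$ and ranks $\beta_i$, has diagram $\beta_0\pi_d$. This is clear if $M$ is free. Otherwise $M$ has finite length: in case (i), it is Cohen--Macaulay of depth $0$ by the Auslander--Buchsbaum formula. In large degrees $\mm^2G_0/\mm N$ agrees with $G_0/N=M$, so \eqref{eq:gamma} gives $2\beta_0-2\beta_1+\beta_2=0$. Thus $\beta_1=\beta_0$ in case (i), and $\beta_1=\beta_2=2\beta_0$ in case (ii). Condition (d) determines the remaining ranks.
\end{proof}

\section{Resolutions over one-dimensional rings of minimal multiplicity}\label{sec:minmult}

The argument used nothing about $R$ beyond its Hilbert function and the existence of $\ell$. In this section, let $R$ be any standard graded algebra with a linear nonzerodivisor $\ell$ and with $\dim R_n=e\geq2$ for all $n\geq1$. When $\kk$ is infinite, these are the singular one-dimensional Cohen--Macaulay algebras of minimal multiplicity.

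In the definition of $\pi_{(d_0;j^-)}$, replace the entry $2$ in column $i$ by $e(e-1)^{i-1}$. In the definition of $F$, replace (d) by $v_{i+1,j+1}=(e-1)v_{i,j}$ for $i\geq2$, and use the functionals
\[
\alpha_k(v):=v_{1,k}-\frac{v_{2,k+1}}{e-1},\qquad
\gamma_k(v):=\sum_{j\leq k}\bigl(ev_{0,j}-ev_{1,j+1}+v_{2,j+2}\bigr).
\]

\begin{thm}\label{thm:minmult}
With these definitions, $D=\BQ(R)=F$. The extremal rays are spanned by the Betti diagrams of the twists of $R$, $R/\ideal{\ell^n}$, and $R/\mm^n$, for $n\geq1$.
\end{thm}

\begin{proof}
Now $\mm\ov R\cong\kk(-1)^{e-1}$, so the $i$th term of the minimal resolution of $\kk$ over $\ov R$ is $\ov R(-i)^{(e-1)^i}$. This replaces \eqref{eq:k}. In Lemma~\ref{lem:modules}, we have $\mm^n/\ell\mm^n\cong\kk(-n)^e$, which gives the new pure diagrams.

In Lemma~\ref{lem:ineq}, the module $K$ lies in $\bigoplus_j\kk(-j-1)^{(e-1)\beta_{1,j}}$, which gives (b) and (d). From $\dim\ov N_j=\beta_{1,j}+(e-1)\beta_{1,j-1}-\beta_{2,j}$ we get $\dim(\mm N)_{k+2}=\sum_{j\leq k}(e\beta_{1,j+1}-\beta_{2,j+2})$. Since $\dim(\mm^2G_0)_{k+2}=\sum_{j\leq k}e\beta_{0,j}$, the identity \eqref{eq:gamma} still holds.

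Finally, put $w_{j^-}(v):=v_{2,j+1}/(e(e-1))$, and define $w_{j^+}$ and $w_\infty$ as before. Then \eqref{eq:dual} holds, and so does \eqref{eq:count} with $\frac1e$ in place of $\frac12$. The proof of Lemma~\ref{lem:sort} and the argument that the $\pi_d$ are extremal apply unchanged.
\end{proof}

The second assertion is the theorem of Ananthnarayan and Kumar mentioned in \S\ref{sec:intro}. For $R=\kk[x,y,z]/\ideal{xy,xz,yz}$ and $\ell=x+y+z$, the first is \cite[Theorem~3.1]{GS16}.

\section{Simplicial fans and decomposition algorithms}\label{sec:fan}

We return to $R=\kk[x,y]/\ideal{q}$. The fan structure expresses the fact that a list can be sorted in only one way. For a finite chain $C$ of degree sequences, let $\pos(C)$ be the cone generated by the $\pi_d$ with $d\in C$.

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
By Theorem~\ref{thm:cones} and Lemma~\ref{lem:sort}, the cones $\pos(C)$ have union $\BQ(R)$. We claim that each $v\in\BQ(R)$ has only one expression as a positive combination of pure diagrams along a chain. Given two, scale $v$ so that both have integer coefficients. Each then has the form $v=\sum_s\pi_{(g_s;t_s)}$, with repetitions allowed and with the $g_s$ and the $t_s$ weakly increasing. The integer $j$ occurs $v_{0,j}$ times among the $g_s$, and by \eqref{eq:dual} the tail $t$ occurs $w_t(v)$ times among the $t_s$. So both expressions are \eqref{eq:decomp}.

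It follows that $\pos(C)\cap\pos(C')=\pos(C\cap C')$. It also follows that the pure diagrams of a chain are linearly independent, since the positive and negative parts of a nontrivial relation would be two expressions for one element. Hence the cones $\pos(C)$ are simplicial and meet along common faces.

If $v=2\beta^R(M)$, then all $v_{0,j}$ and $w_t(v)$ are already integers. So \eqref{eq:decomp} holds without scaling, with $n=2\mu$, and Lemma~\ref{lem:modules} gives the last assertion.
\end{proof}

\begin{remark}
The order in Definition~\ref{def:degseq} is the one drawn in \cite[Figure~1]{BBEG12}. Read literally, \cite[Definition~2.1]{BBEG12} would also give $(-1;1^+)<(0;1^-)$. That comparison must be omitted, for otherwise the four terms of the relation
\[
\pi_{(-1;1^-)}+\pi_{(0;1^+)}=\pi_{(-1;1^+)}+\pi_{(0;1^-)}
\]
would lie on a chain.
\end{remark}

Formula \eqref{eq:decomp} is a decomposition algorithm. It produces all the summands at once, whereas the greedy algorithm of \cite[\S4]{BBEG12} subtracts them one at a time.

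\begin{example}
Take $q=xy$ and $M=R/\ideal{x}\oplus\bigl(R/\ideal{(x+y)^2}\bigr)(-1)$. With $\beta_{i,i+j}$ displayed in column $i$ and row $j$, starting from row $0$,
\[
\beta^R(M)=\begin{pmatrix}1&1&1&1&\cdots\\ 1&-&-&-&\cdots\\ -&1&-&-&\cdots\end{pmatrix}.
\]
For $v=2\beta^R(M)$, the two lists are $0,0,1,1$ and $1^-,3^+,3^+,\infty$. Pairing them gives
\[
\beta^R(M)=\tfrac12\bigl(\pi_{(0,1,2,3,\dots)}+\pi_{(0,3,\infty,\dots)}+\pi_{(1,3,\infty,\dots)}+\pi_{(1,\infty,\infty,\dots)}\bigr).
\]
\end{example}

\end{document}
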